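\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,esint}
\usepackage[letterpaper,margin=1.04in]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\W}{\mathcal W_k}
\newcommand{\V}{\mathcal V_k}
\newcommand{\M}{\mathcal M}
\DeclareMathOperator{\Capacity}{Cap}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\title[Hessian equations with a gradient source]{A short proof of the capacity criteria for Hessian equations with a gradient source}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
In this paper, we give a short proof of two theorems of Ma and Wang. They characterize by capacities the finite measures $\mu$ for which $F_k[-u]=|Du|^q\,dx+t\mu$ is solvable for some $t>0$, in $\R^N$ and in bounded domains. The pointwise gradient estimate behind the existence part is proved along the way, using only classical solutions in balls.
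\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the solvability of
\begin{equation}\label{eq:problem}
 F_k[-u]=|Du|^q\,dx+t\mu\quad\text{in }\Omega,\qquad u\ge0.
\end{equation}
Here $\Omega\subset\R^N$ is open, $\mu$ is a nonnegative measure, and throughout $2\le k<N$, $q>k$ and $t>0$. For smooth $w$, the measure $F_k[w]$ has density $\sigma_k(D^2w)$, the $k$-th elementary symmetric function of the eigenvalues of $D^2w$.

Phuc and Verbitsky \cite{PV} treated the source $u^q$ by means of Labutin's potential estimates \cite{La}. Phuc \cite{Ph} studied the analogue of \eqref{eq:problem} for the $p$-Laplacian. Recently Liu, Ma and Zang \cite{LMZ} and, independently, He \cite{He} bounded the gradient of a $k$-convex function by a Wolff potential of its Hessian measure. With this bound, Ma and Wang \cite{MW} found the exact solvability conditions for \eqref{eq:problem}. Our purpose is to give a simpler proof of their two theorems, including the gradient bound.

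We need some notation. Let $\Gamma_k$ be the cone of symmetric matrices with $\sigma_1,\dots,\sigma_k>0$. A $C^2$ function is \emph{admissible} if its Hessian lies in $\Gamma_k$ at every point. As in \cite{TW}, $\Phi_k(\Omega)$ is the class of proper $k$-convex functions. These are upper semicontinuous, are not identically $-\infty$ on any component, and can be touched from above only by quadratic polynomials with Hessian in $\overline\Gamma_k$. Each $w\in\Phi_k(\Omega)$ has a Hessian measure $F_k[w]$. A \emph{solution} of \eqref{eq:problem} is a nonnegative $u\in W^{1,q}_{\rm loc}(\Omega)$ with $-u\in\Phi_k(\Omega)$ for which the two sides agree as measures.

Put $s=q/(q-k)$, so that the conjugate exponent is $s'=q/k$. If $J$ is the Riesz kernel $I_k$ or the Bessel kernel $G_k$, and $K$ is compact, let
\[
 \Capacity_{J,s}(K)=\inf\{\|f\|_{L^s(\R^N)}^s:\ f\ge0,\ J*f\ge1\text{ on }K\}.
\]
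For a nonnegative measure $\lambda$ and $0<L\le\infty$, the Wolff potentials are
\[
 \W^L[\lambda](x)=\int_0^L\Big(\frac{\lambda(B_r(x))}{r^N}\Big)^{1/k}dr,\qquad
 \V^L[\lambda](x)=\int_0^L\Big(\frac{\lambda(B_r(x))}{r^N}\Big)^{1/k}r\,dr .
\]
They are subadditive in $\lambda$, and we omit $L$ when $L=\infty$. We identify a density $f$ with the measure $f\,dx$, and extend measures on $\Omega$ by zero.

\begin{theorem}[\cite{MW}]\label{thm:entire}
Assume $2\le k<N/2$ and $q>Nk/(N-k)$. For a finite nonnegative measure $\mu$ on $\R^N$, these two conditions are equivalent.
\begin{enumerate}
\item There is $t>0$ for which \eqref{eq:problem} has a solution in $\R^N$ with $\inf u=0$.
\item There is $\Lambda<\infty$ with $\mu(K)\le\Lambda\Capacity_{I_k,s}(K)$ for all compact $K\subset\R^N$.
\end{enumerate}
When $\Lambda\le\varepsilon_0(N,k,q)$, one can take $t=1$ and find such a solution with
\[
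 Du\in L^q(\R^N),\qquad |Du|\le C\W[\mu]\quad\text{a.e.}
\]
Any solution with $t=1$ obeys $F_k[-u](K)\le C(N,k,q)\Capacity_{I_k,s}(K)$ for all compact $K$.
\end{theorem}

In a bounded domain we add the boundary condition
\begin{equation}\label{eq:bc}
 u(x)\to0\quad\text{as }x\to\partial\Omega .
\end{equation}

\begin{theorem}[\cite{MW}]\label{thm:domain}
Assume $2\le k<N$ and $q>k$. Let the domain $\Omega$ be smooth, bounded and uniformly $(k-1)$-convex, and let $E\subset\Omega$ be compact. For a finite nonnegative measure $\mu$ supported in $E$, these two conditions are equivalent.
\begin{enumerate}
\item There is $t>0$ for which \eqref{eq:problem}, \eqref{eq:bc} has a solution.
\item There is $\Lambda<\infty$ with $\mu(K)\le\Lambda\Capacity_{G_k,s}(K)$ for all compact $K\subset E$.
\end{enumerate}
When $\Lambda\le\varepsilon_0(N,k,q,\Omega,E)$, one can take $t=1$ and find such a solution with
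\[
 u\in W^{1,q}_0(\Omega),\qquad |Du|\le C\W^{8\diam\Omega}[\mu]\quad\text{a.e. in }\Omega.
\]
Any solution with $t=1$ obeys $F_k[-u](K)\le C(N,k,q,\Omega,E)\Capacity_{G_k,s}(K)$ for all compact $K\subset E$.
\end{theorem}

The main simplification is in the gradient estimate, which \cite{MW} quotes from \cite{LMZ}. Both \cite{LMZ} and \cite{He} use the two-point maximum principle of Ishii and Lions \cite{IL}. They show that a solution of $F_k=0$ which is uniformly close to an $\ell$-Lipschitz function has interior Lipschitz constant at most $\ell$ plus a small error. They then construct weak solutions by removing the Hessian measure from balls or shells, and control these by Labutin's estimate or by his method.

We keep their idea of a two-point estimate with coefficient one. We apply it, however, to two different functions, one admissible and the other \emph{nowhere} admissible. The difference of two admissible solutions of the same equation is nowhere admissible. The estimate therefore applies directly to the telescoping sum
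\[
 w(0)=\sum_{j\ge1}\big(v_{j-1}(0)-v_j(0)\big),
\]
where $v_0=w$ and $v_j$ solves the same equation as $w$ in the $j$-th dyadic ball, with zero boundary values. All these functions are smooth. No weak or degenerate Dirichlet problem occurs, and the case $N\le2k$ needs no separate treatment. The estimates of \cite{La,PV} for the values of solutions are not used either, since what we need of them comes out of the same sum.

The other steps follow the plan of \cite{MW} in a shorter form. For necessity, we iterate their integration by parts with the weights $|D^j\psi|$, which removes the induction over multi-indices. For existence, one fixed point argument serves both theorems.

Besides textbook analysis, we use the following published results.

\smallskip
\noindent\textbf{(A)} \emph{Algebra} (see \cite{Wa}). The cone $\Gamma_k$ is convex. It is invariant under orthogonal conjugation and under adding nonnegative matrices, and $\sigma_k(X+Y)>\sigma_k(X)$ for $X,Y\in\Gamma_k$. The Newton tensors $T_0=I$, $T_j=\sigma_j(X)I-XT_{j-1}$ satisfy
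\[
 \tr(T_{j-1}X)=j\sigma_j(X),\qquad T_j[e,e]=\sigma_j(X|_{e^\perp})\quad\text{for }|e|=1,
\]
where $X|_{e^\perp}$ is the restricted quadratic form. If $X\in\Gamma_k$ and $j<k$, then $0<T_j\le N\sigma_j(X)I$. If $X=D^2w$, the rows of $T_j$ are divergence free.

\smallskip
\noindent\textbf{(B)} \emph{Classical solutions} \cite[Theorem~3]{CNS}. Let $G$ be a smooth, bounded, uniformly $(k-1)$-convex domain, and let $f\in C^\infty(\overline G)$ be positive. Then $\sigma_k(D^2v)=f$ has a unique admissible solution $v\in C^\infty(\overline G)$ vanishing on $\partial G$, and $v<0$ in $G$. We also use the usual comparison principle for admissible functions.

\smallskip
\noindent\textbf{(C)} \emph{Weak continuity} \cite[Theorem~1.1, Lemmas~2.2 and~2.3]{TW}. Mollification preserves $k$-convexity. An $L^1_{\rm loc}$ limit of $k$-convex functions has a $k$-convex representative, and the Hessian measures converge weakly. Moreover, $k$-convex functions are subharmonic. Hence a sequence of them that is bounded in $L^1_{\rm loc}$ has a subsequence converging in $W^{1,1}_{\rm loc}$ \cite[\S3.2]{Ho}.

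\smallskip
\noindent\textbf{(D)} \emph{Wolff's inequality} (\cite[Proposition~5.1]{PV}, \cite[Theorem~2.3]{BNV}). Let $J=I_k$ and $L=\infty$, or $J=G_k$ and $L<\infty$. For every nonnegative measure $\lambda$,
\[
 \int_{\R^N}(\W^L[\lambda])^q\,dx\le C(N,k,q,L)\int_{\R^N}(J*\lambda)^{q/k}\,dx .
\]

One consequence of (A) will be used twice. Let $X\in\Gamma_k$, $|e|=1$ and $Z=X|_{e^\perp}$. Then
\begin{equation}\label{eq:neg}
 X[e,e]\le-\tau<0\quad\Longrightarrow\quad \sigma_j(Z)>\tau\sigma_{j-1}(Z)>0\quad\text{for }1\le j\le k.
\end{equation}
Indeed, the block matrix $Z\oplus X[e,e]$ is the average of $X$ and its reflection in $e^\perp$, so it lies in $\Gamma_k$. Thus $\sigma_j(Z)+X[e,e]\sigma_{j-1}(Z)>0$, and \eqref{eq:neg} follows by induction on $j$.

\section{The Capacity Estimates}

In this section we prove the following proposition. Since $t\mu\le F_k[-u]$, it gives the implication (1)$\Rightarrow$(2) and the last assertion in both theorems.

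\begin{proposition}\label{prop:cap}
Let $w\in\Phi_k(\Omega)\cap W^{1,q}_{\rm loc}(\Omega)$ satisfy $F_k[w]\ge|Dw|^q\,dx$, and let $K$ be compact.
\begin{enumerate}
\item If $\Omega=\R^N$, then $F_k[w](K)\le C(N,k,q)\Capacity_{I_k,s}(K)$.
\item If $K\subset E\subset\Omega$ with $E$ compact, then $F_k[w](K)\le C(N,k,q,\Omega,E)\Capacity_{G_k,s}(K)$.
\end{enumerate}
\end{proposition}

\begin{lemma}\label{lem:parts}
If $w\in\Phi_k(\Omega)\cap W^{1,k}_{\rm loc}(\Omega)$ and $0\le\psi\in C_c^\infty(\Omega)$, then
\[
 \int\psi\,dF_k[w]\le C(N,k)\int|D^k\psi|\,|Dw|^k\,dx .
\]
\end{lemma}

\begin{proof}
By (C), we may mollify $w$ and add a small multiple of $|x|^2$. So assume that $w$ is smooth and admissible, and write $X=D^2w$. We first check an inequality from \cite[\S4]{TW}:
\begin{equation}\label{eq:newton}
 (k-j)\,T_j[e,e]\le k(1-j/N)\,\sigma_j(X),\qquad 1\le j<k,\quad|e|=1.
\end{equation}
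As $T_j$ commutes with $X$, we may take $e$ to be an eigenvector of $X$, with eigenvalue $a$. With $Z=X|_{e^\perp}$ we have $T_j[e,e]=\sigma_j(Z)$ and $\sigma_j(X)=\sigma_j(Z)+a\sigma_{j-1}(Z)$. The case $a\ge0$ is then clear. If $a<0$, then \eqref{eq:neg} and Newton's inequalities in dimension $N-1$ give
\[
 |a|<\frac{\sigma_k(Z)}{\sigma_{k-1}(Z)}\le\frac{j(N-k)}{k(N-j)}\,\frac{\sigma_j(Z)}{\sigma_{j-1}(Z)} .
\]
Hence $\sigma_j(X)\ge\frac{N(k-j)}{k(N-j)}\sigma_j(Z)$, which is \eqref{eq:newton}.

For $1\le j\le k$ the field $|Dw|^{k-j}T_{j-1}Dw$ is $C^1$. With $e=Dw/|Dw|$, (A) and \eqref{eq:newton} yield
\[
 \operatorname{div}\big(|Dw|^{k-j}T_{j-1}Dw\big)=|Dw|^{k-j}\big(k\sigma_j(X)-(k-j)T_j[e,e]\big)\ge\frac{kj}N|Dw|^{k-j}\sigma_j(X).
\]
(If $Dw=0$ and $j<k$, both ends vanish.) Multiply by the Lipschitz function $|D^{k-j}\psi|$, whose gradient is at most $|D^{k-j+1}\psi|$, and integrate by parts. Since $|T_{j-1}Dw|\le N\sigma_{j-1}(X)|Dw|$, the numbers
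\[
 a_j=\int|D^{k-j}\psi|\,|Dw|^{k-j}\sigma_j(X)\,dx
\]
satisfy $a_j\le Ca_{j-1}$. The lemma is the inequality $a_k\le Ca_0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cap}]
We test with a smooth truncation of a potential, a classical device \cite[\S3.3]{AH}. Let $J=I_k$ in case (1) and $J=G_k$ in case (2). Take $0\le f\in L^s$ with $J*f\ge1$ on $K$. Truncating and mollifying $f$, we obtain $0\le g\in C_c^\infty(\R^N)$ with $\|g\|_s\le\|f\|_s$ such that $P=J*g\ge1/2$ on $K$. The function $P$ is smooth and tends to $0$ at infinity.

Let $\M$ be the maximal operator and put $H=\M g+|D^kP|$. The Hardy--Littlewood and Calder\'on--Zygmund theorems give $\|H\|_s\le C\|f\|_s$. Splitting the convolution at radius $(P/\M g)^{1/k}$ gives Hedberg's inequality \cite[\S3.1]{AH}
\[
 |D^jP|\le C\,P^{1-j/k}(\M g)^{j/k},\qquad 0<j<k .
\]

Fix a smooth $\eta:\R\to[0,1]$ which is $0$ on $(-\infty,1/4]$ and $1$ on $[1/2,\infty)$. In case (1) let $\zeta\equiv1$. In case (2) fix $\zeta\in C_c^\infty(\Omega)$ with $0\le\zeta\le1$ and $\zeta=1$ on $E$. Then $\varphi=\zeta\,\eta(P)\in C_c^\infty(\Omega)$ equals $1$ on $K$, and
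\[
 |D^j\varphi|\le CH^{j/k},\qquad1\le j\le k.
\]
Indeed, the derivatives of $\eta(P)$ vanish where $P>1/2$, and elsewhere $|D^iP|\le CH^{i/k}$ for $1\le i\le k$. The derivatives of $\zeta$ are harmless, because in case (2) we have $H\ge\M g\ge P\ge1/4$ on the support of $\varphi$.

Fix an integer $m\ge ks$. Then $|D^k(\varphi^m)|\le C\varphi^{m-k}H\le C\varphi^{mk/q}H$. By Lemma~\ref{lem:parts}, H\"older's inequality and the hypothesis,
\[
 \int\varphi^m\,dF_k[w]\le C\|H\|_s\Big(\int\varphi^m|Dw|^q\,dx\Big)^{k/q}\le C\|f\|_s\Big(\int\varphi^m\,dF_k[w]\Big)^{k/q}.
\]
The left side is finite, so $F_k[w](K)\le C\|f\|_s^s$. Now take the infimum over $f$.
\end{proof}

\section{The Gradient Estimate}

We next prove the estimate of \cite{LMZ,He}, together with the upper bound of \cite{La}. We need them only for smooth functions.

\begin{proposition}\label{prop:grad}
Let $w\le0$ be smooth and admissible on $\overline{B_r(x)}$, and let $f=\sigma_k(D^2w)$. Then, with $C=C(N,k)$,
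\[
 |Dw(x)|\le\frac Cr\fint_{B_r(x)}|w|+C\W^r[f](x),\qquad
 |w(x)|\le C\fint_{B_r(x)}|w|+C\V^r[f](x).
\]
\end{proposition}

We call $(v,h)$ a \emph{pair} in a ball $B$ if $v,h\in C^2(\overline B)$ and, at every point of $B$,
\[
 v\le h,\qquad D^2v\in\Gamma_k,\qquad D^2h\notin\Gamma_k .
\]
The first lemma is a two-function version of the stability estimates in \cite[\S2.2]{LMZ} and \cite[Lemma~3.2]{He}. The use of a direction of negative second derivative goes back to Trudinger \cite{Tr}.

\begin{lemma}\label{lem:two}
Let $(v,h)$ be a pair in $B_r$, and let $\ell,\varepsilon\ge0$. If
\[
 v(x)-h(y)\le\ell|x-y|+\varepsilon r\quad\text{for }x,y\in B_r,
\]
then
\[
 v(x)-h(y)\le(\ell+128N\varepsilon)|x-y|\quad\text{for }x,y\in B_{r/2}.
\]
\end{lemma}

\begin{proof}
We may assume that $r=1$ and $\varepsilon>0$. Put $b=32\varepsilon$, $\tau=2Nb$ and $\omega(t)=\ell t+\tau(2t-t^2/2)$. Then $\omega''=-\tau$, and $(\ell+\tau)t\le\omega(t)\le(\ell+2\tau)t$ on $[0,2]$. Fix $z\in B_{1/2}$. It suffices to show that
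\[
 \Psi(x,y)=v(x)-h(y)-\omega(|x-y|)-16\varepsilon|y-z|^2\le0\quad\text{on }\overline B_1\times\overline B_1,
\]
and then to take $y=z$.

If $|x|=1$ or $|y|=1$, then one of $|x-y|$ and $|y-z|$ is at least $1/4$, so $\Psi\le0$ by hypothesis. If $x=y$, then $\Psi\le0$ because $v\le h$. A positive maximum must therefore occur at an interior point with $x\ne y$. There, let $e=(x-y)/|x-y|$ and $Z=D^2v(x)|_{e^\perp}$.

Moving $x$ alone in the direction $e$ gives $D^2v(x)[e,e]\le-\tau$. So \eqref{eq:neg} applies, and $0<\sigma_{j-i}(Z)\le\tau^{-i}\sigma_j(Z)$ for $0\le i\le j\le k$. Consequently, for $1\le j\le k$,
\[
 \sigma_j(Z-bI)=\sum_{i=0}^j\binom{N-1-j+i}{i}(-b)^i\sigma_{j-i}(Z)\ge\sigma_j(Z)\Big(1-\sum_{i=1}^j\Big(\frac{Nb}\tau\Big)^i\Big)>0 .
\]
Hence $(Z-bI)\oplus0\in\Gamma_k$.

Next move $x$ with velocity $\xi\perp e$ and $y$ with velocity $\xi+ae$, where $a\in\R$. Then $x-y$ stays parallel to $e$, and the second derivative test reads
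\[
 D^2h(y)[\xi+ae,\xi+ae]\ge Z[\xi,\xi]+\tau a^2-b(|\xi|^2+a^2).
\]
Thus $D^2h(y)\ge(Z-bI)\oplus0$. It follows that $D^2h(y)\in\Gamma_k$, a contradiction.
\end{proof}

A standard weighted maximum argument, used for a single solution in \cite[\S2.2]{LMZ}, now bounds $h$ by the mean of $v$.

\begin{lemma}\label{lem:sup}
If $(v,h)$ is a pair in $B_r$ and $h\le0$, then $\sup_{B_{r/2}}|h|\le C(N)\fint_{B_r}|v|$.
\end{lemma}

\begin{proof}
We may assume that $r=1$ and $h\not\equiv0$. Let $y$ maximize $(1-|y|)^N|h(y)|$, and put $m=|h(y)|$ and $d=(1-|y|)/2$. On $B_d(y)$ we have $v\le0$ and $|h|\le2^Nm$. Lemma~\ref{lem:two}, with $\ell=0$ and $\varepsilon=2^Nm/d$, gives
\[
 v(x)\le-m+Cm|x-y|/d\quad\text{for }x\in B_{d/2}(y).
\]
So $v\le-m/2$ on $B_{cd}(y)$ for some $c=c(N)>0$. Therefore $\sup_{B_{1/2}}|h|\le4^Nmd^N\le C\int_{B_1}|v|$.
\end{proof}

The last lemma is well known. We use the boundary integral as in \cite[Lemma~2.2]{He}.

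\begin{lemma}\label{lem:L1}
The solution in \textup{(B)} satisfies $\fint_G|v|\le C_G\big(\int_Gf\big)^{1/k}$. For a ball of radius $r$ one can take $C_G=C(N,k)\,r^{2-N/k}$.
\end{lemma}

\begin{proof}
Let $\nu$ be the outer normal of $\partial G$ and $\kappa$ the principal curvatures. On $\partial G$ we have $Dv=|Dv|\nu$, and $D^2v|_{\nu^\perp}$ has eigenvalues $|Dv|\kappa$. By (A),
\[
 k\int_Gf=\int_G\operatorname{div}(T_{k-1}Dv)=\int_{\partial G}\sigma_{k-1}(\kappa)|Dv|^k\ge c_G\int_{\partial G}|Dv|^k .
\]
Let $-\Delta\phi=1$ in $G$ and $\phi=0$ on $\partial G$. Since $\Delta v>0$, we have $\int_G|v|=\int_G\phi\,\Delta v\le(\max\phi)\int_{\partial G}|Dv|$. H\"older's inequality gives the first claim, and scaling gives the second.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:grad}]
Take the center to be $0$, and put $r_j=2^{-j}r$ and $v_0=w$. For $j\ge1$, let $v_j$ be the admissible solution of
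\[
 \sigma_k(D^2v_j)=f\ \text{ in }B_{r_j},\qquad v_j=0\ \text{ on }\partial B_{r_j}.
\]
On $B_{r_j}$ define $h_j=w-v_j$ and $g_j=v_{j-1}-v_j$. Then $h_0=0$ and $h_j=h_{j-1}+g_j$. By comparison, $v_j\le0$ and $g_j\le0$. Neither $D^2h_j$ nor $D^2g_j$ can lie in $\Gamma_k$ at any point, since adding it to $D^2v_j$ would then increase $\sigma_k$, by (A). Thus, for $j\ge1$, both $(w,h_j)$ and $(v_{j-1},g_j)$ are pairs in $B_{r_j}$.

Put $\varepsilon_j=r_j^{-1}\sup_{B_{r_j/2}}|g_j|$. Lemmas~\ref{lem:sup} and~\ref{lem:L1} give
\begin{equation}\label{eq:eps}
 \varepsilon_1\le\frac Cr\fint_{B_r}|w|,\qquad
 \varepsilon_{j+1}\le\frac C{r_j}\fint_{B_{r_j}}|v_j|\le C\int_{r_j}^{2r_j}\Big(\frac{f(B_t)}{t^N}\Big)^{1/k}dt\quad(j\ge1).
\end{equation}
We claim that
\begin{equation}\label{eq:induct}
 w(x)-h_j(y)\le256N(\varepsilon_1+\dots+\varepsilon_j)\,|x-y|\quad\text{for }x,y\in B_{r_j/4}.
\end{equation}
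For $j=0$ this says that $w\le0$. On $B_{r_j/2}=B_{r_{j-1}/4}$ we have $-h_j\le-h_{j-1}+\varepsilon_jr_j$. Hence Lemma~\ref{lem:two}, applied to $(w,h_j)$ in this ball with $\varepsilon=2\varepsilon_j$, carries \eqref{eq:induct} from $j-1$ to $j$.

Comparison with a paraboloid shows that $w(0)-h_j(0)=v_j(0)=O(r_j^2)$. In \eqref{eq:induct} take $y=0$ and $x=r_je/8$, where $e$ is any unit vector. Dividing by $|x|$ and letting $j\to\infty$, we obtain $|Dw(0)|\le256N\sum_j\varepsilon_j$. We also have $w(0)=\sum_jg_j(0)$, so $|w(0)|\le\sum_j\varepsilon_jr_j$. Both estimates now follow from \eqref{eq:eps}.
\end{proof}

\section{Hessian Type Equation in $\R^N$}

It remains to construct a solution with $t=1$ when $\Lambda$ is small. The implication (2)$\Rightarrow$(1) then follows by replacing $\mu$ with $t\mu$ for small $t$. We may assume that $M=\mu(\R^N)>0$, since otherwise $u=0$ is a solution. The first two lemmas serve both theorems, with the following notation for $n=1,2,\dots$
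\[
\begin{array}{llll}
 \text{Theorem~\ref{thm:entire}:}&J=I_k,&L=\infty,&\Omega=\R^N,\ \ \Omega_n=B_{2n},\ \ U_n=B_n;\\[2pt]
 \text{Theorem~\ref{thm:domain}:}&J=G_k,&L=8\diam\Omega,&\Omega_n=U_n=\Omega.
\end{array}
\]
Constants depend only on $N,k,q$, and in the second case also on $\Omega$ and $E$. In both cases $\mu(K)\le\Lambda\Capacity_{J,s}(K)$ for every compact $K\subset\R^N$. In the second case, every measure $\lambda$ carried by $\Omega$ has $\lambda(B_r(x))=\lambda(\Omega)$ for $x\in\Omega$ and $r\ge L/2$. Since $k<N$, this gives
\begin{equation}\label{eq:trunc}
 \lambda(\Omega)^{1/k}+\W[\lambda]\le C\W^L[\lambda]\quad\text{in }\Omega .
\end{equation}

Estimates of the following kind are known from \cite{PV,BNV2}. We include the short proof.

\begin{lemma}\label{lem:wolff}
For every Borel set $S$ and every $x\in\R^N$,
\[
 \int_{\R^N}(\W^L[\mu|_S])^q\le C\Lambda^{(q-k)/k}\mu(S),\qquad
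 \W^L\big[(\W^L[\mu])^q\big](x)\le C\Lambda^{(q-k)/k^2}\W[\mu](x).
\]
\end{lemma}

\begin{proof}
For $0\le f\in L^s$, the definition of capacity gives $\mu\{J*f>t\}\le\Lambda t^{-s}\|f\|_s^s$. Hence
\[
 \int f\,(J*\mu|_S)\,dx\le\int_0^\infty\min\{\mu(S),\Lambda t^{-s}\|f\|_s^s\}\,dt=s'\Lambda^{1/s}\mu(S)^{1/s'}\|f\|_s .
\]
The first estimate follows by duality and (D).

For the second, put $\theta(r)=\int_r^L\big(t^{-N}\mu(B_{2t}(x))\big)^{1/k}dt$, so that $\theta(0)\le C\W[\mu](x)$. Testing the capacity with $Ct^{-k}\mathbf1_{B_t(x)}$ gives $\mu(B_t(x))\le C\Lambda t^{N-ks}$ for $t<2L$. Thus $\theta(r)\le C\Lambda^{1/k}r^{1-s}$, that is, $r\theta(r)^{q/k-1}\le C\Lambda^{(q-k)/k^2}$. By Fubini's theorem,
\begin{equation}\label{eq:tail}
 \int_0^L\theta^{q/k}\,dr=\frac qk\int_0^Lr\,\theta^{q/k-1}|\theta'|\,dr\le C\Lambda^{(q-k)/k^2}\theta(0).
\end{equation}
For $r<L$ we have $\W^L[\mu]\le\W^L[\mu|_{B_{2r}(x)}]+\theta(r)$ on $B_r(x)$. The first estimate then yields
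\[
 r^{-N}\int_{B_r(x)}(\W^L[\mu])^q\le C\Lambda^{(q-k)/k}r^{-N}\mu(B_{2r}(x))+C\theta(r)^q .
\]
Take $k$-th roots, integrate over $0<r<L$, and use \eqref{eq:tail}.
\end{proof}

Fix a smooth even mollifier $\rho$ which is positive in $B_1$ and zero outside it, and let $\rho_a=a^{-N}\rho(\cdot/a)$. For every measure $\lambda$ we have $r^{-N}(\rho_a*\lambda)(B_r(x))\le C(r+a)^{-N}\lambda(B_{r+a}(x))$. Therefore
\begin{equation}\label{eq:moll}
 \W[\rho_a*\lambda]\le C\W[\lambda]\quad\text{for all }a>0 .
\end{equation}
For a number $A>0$ to be chosen, consider the closed convex set
\[
 \mathcal K=\{g\in L^1(\Omega):\ 0\le g\le(A\W^L[\mu])^q\}.
\]
By Lemma~\ref{lem:wolff} and \eqref{eq:trunc}, there is $\varepsilon_0>0$, depending on $A$, such that for $\Lambda\le\varepsilon_0$ every $g\in\mathcal K$ has $\int g\le M$ and $\W[g]\le\W[\mu]$ in $\Omega$. We assume $\Lambda\le\varepsilon_0$ from now on.

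Choose $R_n\ge n$ so large that $\rho_{R_n}*\mu>0$ on $\overline\Omega_n$. For $g\in\mathcal K$, let $w_{n,g}$ be the admissible solution of
\[
 \sigma_k(D^2w_{n,g})=f_{n,g}:=\rho_{1/n}*(\mu+g)+\rho_{R_n}*\mu\ \text{ in }\Omega_n,\qquad w_{n,g}=0\ \text{ on }\partial\Omega_n .
\]
By \eqref{eq:moll} and \eqref{eq:trunc}, with $C$ independent of $A$, $n$ and $g$,
\begin{equation}\label{eq:data}
 \int_{\R^N}f_{n,g}\le3M,\qquad \W[f_{n,g}]\le C\W^L[\mu]\quad\text{in }\Omega .
\end{equation}

\begin{lemma}\label{lem:fixed}
Suppose that, for all large $n$ and all $g\in\mathcal K$,
\begin{equation}\label{eq:key}
 |Dw_{n,g}|\le A\W^L[\mu]\quad\text{in }U_n .
\end{equation}
Suppose also that on each compact subset of $\Omega$ the functions $w_{n,g}$ are bounded in $L^1$, uniformly in $g$ and in large $n$. Then there are $g_n\in\mathcal K$ such that a subsequence of $-w_{n,g_n}$ converges in $L^1_{\rm loc}(\Omega)$ to a solution $u$ of \eqref{eq:problem} with $t=1$. Moreover, $|Du|\le A\W^L[\mu]$ a.e.\ and $Du\in L^q(\Omega)$.
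\end{lemma}

\begin{proof}
Fix a large $n$. By \eqref{eq:key}, the map $Qg=\mathbf1_{U_n}|Dw_{n,g}|^q$ sends $\mathcal K$ into itself. Let $(g^i)$ be a sequence in $\mathcal K$. The functions $w_{n,g^i}$ are bounded in $L^1(\Omega_n)$ by Lemma~\ref{lem:L1}. By (C), a subsequence converges in $W^{1,1}_{\rm loc}(\Omega_n)$, and we may assume that the gradients converge a.e. Since $(\W^L[\mu])^q$ is integrable, $Qg^i$ converges in $L^1$ along this subsequence. So $Q(\mathcal K)$ is relatively compact.

If moreover $g^i\to g$ in $L^1$, then $f_{n,g^i}/f_{n,g}\to1$ uniformly on $\overline\Omega_n$. Comparison with constant multiples of $w_{n,g}$ shows that $w_{n,g^i}\to w_{n,g}$ uniformly. Every subsequential limit of $Qg^i$ is therefore $Qg$, and $Q$ is continuous. Schauder's theorem gives $g_n\in\mathcal K$ with $g_n=\mathbf1_{U_n}|Dw_n|^q$, where $w_n=w_{n,g_n}$.

Now let $n\to\infty$. By (C), along a subsequence $w_n\to w\in\Phi_k(\Omega)$ in $W^{1,1}_{\rm loc}$ and $Dw_n\to Dw$ a.e. Then $|Dw|\le A\W^L[\mu]$ a.e., so $Dw\in L^q(\Omega)$ and $w\in W^{1,q}_{\rm loc}(\Omega)$. By dominated convergence, $g_n\to|Dw|^q$ in $L^1(\Omega)$. Also $\rho_{R_n}*\mu\le CMn^{-N}$. Hence $f_{n,g_n}$ tends weakly to $\mu+|Dw|^q\,dx$, and this limit equals $F_k[w]$ by (C). Finally, the subharmonic function $w$ is everywhere the limit of its averages over small balls, so $w\le0$. Take $u=-w$.
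\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:entire}]
Write $w=w_{n,g}$ and $f=f_{n,g}$, and let $x\in B_n$. Since $B_n(x)\subset B_{2n}\subset B_{3n}(x)$, Lemma~\ref{lem:L1} gives
\[
 \frac1n\fint_{B_n(x)}|w|\le Cn^{1-N/k}f(B_{2n})^{1/k}\le C\int_{3n}^{4n}\Big(\frac{f(B_r(x))}{r^N}\Big)^{1/k}dr .
\]
Proposition~\ref{prop:grad} and \eqref{eq:data} now yield
\[
 |Dw|\le C\W[f]\le C_0\W[\mu],\qquad|w|\le C\V[f]\qquad\text{in }B_n .
\]
The constant $C_0$ does not depend on $A$. We choose $A=C_0$, which fixes $\varepsilon_0$ and gives \eqref{eq:key}.

By Fubini's theorem, $\fint_{B_R}f(B_r(y))\,dy\le3M\min\{1,(r/R)^N\}$. Since $N>2k$, Jensen's inequality gives, for $R\le n$,
\[
 \fint_{B_R}|w|\le CM^{1/k}\int_0^\infty\max\{r,R\}^{-N/k}\,r\,dr\le CM^{1/k}R^{2-N/k}.
\]
So Lemma~\ref{lem:fixed} provides a solution $u$ with the required gradient bounds. It inherits the last estimate for every $R$, and letting $R\to\infty$ shows that $\inf u=0$. Together with Proposition~\ref{prop:cap}, this proves the theorem.
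\end{proof}

\section{The Dirichlet Problem}

\begin{proof}[Proof of Theorem~\ref{thm:domain}]
We verify the hypotheses of Lemma~\ref{lem:fixed}, using a boundary barrier as in \cite{MW}. Write $w=w_{n,g}$ and $f=f_{n,g}$. For $x\in\Omega$ put $d(x)=\dist(x,\partial\Omega)$, and let $\delta=\dist(E,\partial\Omega)/4$. Lemma~\ref{lem:L1} and \eqref{eq:data} give the required $L^1$ bound
\begin{equation}\label{eq:L1}
 \int_\Omega|w|\le CM^{1/k}.
\end{equation}

On $\{d<3\delta\}$ we have $\W^L[\mu]\le CM^{1/k}$, and $M\le\Lambda\Capacity_{G_k,s}(E)$. After decreasing $\varepsilon_0$, we therefore have
\[
 g\le CA^q\Lambda^{(q-k)/k}M\le M\quad\text{on }\{d<3\delta\}.
\]
It follows that $f\le2M$ on $\{d<2\delta\}$ for all large $n$. The second estimate of Proposition~\ref{prop:grad}, with $r=\delta$, and \eqref{eq:L1} then give $|w|\le CM^{1/k}$ on $\{d=\delta\}$.

Let $v$ be the solution in (B) for $G=\Omega$ and right-hand side $1$. It is Lipschitz, and it has a negative maximum on $\{d=\delta\}$. For a large constant $C_1$, comparison in $\{d<\delta\}$ gives $w\ge C_1M^{1/k}v$ there. Hence
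\begin{equation}\label{eq:barrier}
 |w|\le CM^{1/k}d\quad\text{on }\{d<\delta\}.
\end{equation}

Now let $x\in\Omega$ and $r=d(x)$. Then $r^{-1}\fint_{B_r(x)}|w|\le CM^{1/k}$, by \eqref{eq:barrier} if $r\le\delta/2$ and by \eqref{eq:L1} otherwise. Proposition~\ref{prop:grad}, \eqref{eq:trunc} and \eqref{eq:data} yield
\[
 |Dw(x)|\le CM^{1/k}+C\W[f](x)\le C_0\W^L[\mu](x).
\]
Again $C_0$ does not depend on $A$, and the choice $A=C_0$ gives \eqref{eq:key}.

Let $u$ be the solution provided by Lemma~\ref{lem:fixed}. Its approximations are bounded in $W^{1,q}_0(\Omega)$ by \eqref{eq:key}, so $u\in W_0^{1,q}(\Omega)$. The bound \eqref{eq:barrier} holds for $u$ almost everywhere on $\{d<\delta\}$. It then holds everywhere on this set, because $u$ is the limit of its averages. This gives \eqref{eq:bc}, and Proposition~\ref{prop:cap} supplies the remaining assertions.
\end{proof}

\end{document}
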